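# A short proof of positive Harris recurrence for degenerate diffusions with internal variables and periodic input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holbach gave conditions on a deterministic system under which the system, driven by a noisy periodic input, has an attainable point satisfying a local Hörmander condition. Together with a Lyapunov function, this yields positive Harris recurrence. We give a short proof of the whole result. One construction replaces the three control arguments and removes four hypotheses. The Leibniz rule replaces the formulas for iterated Lie brackets. We use neither the Stroock–Varadhan support theorem nor Malliavin calculus.

## 1. Setting and statement

Let $E=E_x\times E_y\times E_z\subset\mathbb R^N\times\mathbb R^L\times\mathbb R^N$ and $D=E_x\times E_y$. We study the $E$-valued diffusion $\Phi=(X,Y,Z)$ given by
$$
dX=f(X,Y)\,dt+dZ,\qquad dY=g(X,Y)\,dt,\qquad dZ=(S_0(t)+b(Z))\,dt+\sigma(Z)\,dW,
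$$
where $W$ is an $M$-dimensional Brownian motion. Write $\varphi=(x,y)$, $F=(f,g)$, and $\iota v=(v,0)\in\mathbb R^{N+L}$ for $v\in\mathbb R^N$.

We work under the standing assumptions (A0)–(A3) of [H], and use only the following consequences of them.

* $E$ is convex, and $S_0$ is smooth and $T$-periodic. The functions $F,b,\sigma$ are locally Lipschitz on their domains and smooth in the interior.
* From every starting point in $E$ there is a unique strong solution, and it visits $\operatorname{int}E$ almost surely. For each $t$, its path on $[0,t]$ stays in a suitable compact subset of $E$ with probability arbitrarily close to one.

Let $P_{0,t}$ be the transition kernels and $P=P_{0,T}$. A point $\Phi^*=(\varphi^*,z^*)\in\operatorname{int}E$ is **attainable** if, for every $\xi\in E$ and every neighbourhood $B$ of $\Phi^*$, we have $P^n(\xi,B)>0$ for some $n\ge1$.

Put $H_i=\partial_{x_i}+\partial_{z_i}$, and regard $F$ as a vector field in the $\varphi$-directions. The Stratonovich vector fields of $(t,\Phi_t)$ are
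$$
A_0=\partial_t+F+\sum_i\hat b_i(t,z)H_i,\qquad A_k=\sum_i\sigma_{ik}(z)H_i\quad(1\le k\le M),\tag{1}
$$
where $\hat b$ is the Stratonovich drift of $Z$. Let $\mathcal L$ be the Lie algebra they generate, and $\mathcal L^*$ the ideal generated by $A_1,\dots,A_M$. The **local Hörmander condition** holds at $\Phi^*$ if $\mathcal L^*$ spans all $2N+L$ space directions at $(t,\Phi^*)$ for every $t\ge0$.

The following theorem collects the main results of [H].

**Theorem.**

**(a) Attainability.** *Let $\sigma(z)$ be surjective for every $z\in E_z$. Let $O\subset\operatorname{int}D$ satisfy one of the following conditions.*

* **(G)** *$O$ is an equilibrium of $\dot\varphi=F(\varphi)$, or a periodic orbit with period $T^*\notin\mathbb QT$. Every solution starting in $D$ exists in $D$ for all $t\ge0$, and its distance to $O$ tends to zero.*
* **(L)** *$E_z=\mathbb R^N$, and $O$ is as in (G), except that existence and convergence are required only for starting points near $O$. There is a continuous curve $x^*(t)$, $t\ge0$, in the $x$-projection of $O$ such that, for every $y(0)\in E_y$, the equation $\dot y=g(x^*(t),y)$ has a global solution in $E_y$ with $\operatorname{dist}((x^*(t),y(t)),O)\to0$.*
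* **(P)** *$E_z=\mathbb R^N$, and $O$ is the range of a solution $\bar\varphi$ of $\dot\varphi=F(\varphi)+\iota S_*(t)$. Here $S_*$ is continuous, $S_*$ and $\bar\varphi$ have a common period $T^*\notin\mathbb QT$, and $\int_0^{T^*}S_*=0$. Every solution with $\varphi(0)\in D$ exists in $D$ for all $t\ge0$ and satisfies $|\varphi(t)-\bar\varphi(t)|\to0$.*

*Then every point of $O\times\operatorname{int}E_z$ is attainable.*

**(b) Brackets.** *Let $\Phi^*\in\operatorname{int}E$. Suppose that the Lie algebra generated by the columns of $\sigma$ spans $\mathbb R^N$ at $z^*$, as it does when $\sigma(z^*)$ is surjective. Then either of the following implies the local Hörmander condition at $\Phi^*$.*

* **(Star)** *The vectors $\partial_x^\alpha F(\varphi^*)$, $|\alpha|\ge1$, span $\mathbb R^{N+L}$.*
* **(Cascade)** *$N=1$. Number the coordinates of $\varphi$ and $F$ from $0$ to $L$, so that $\varphi_0=x$ and $F_0=f$. Near $\varphi^*$, for $0\le i<L$, we have $\partial_iF_{i+1}\ne0$ and $\partial_iF_j=0$ for $j\ge i+2$. At $\varphi^*$ we have $\partial_xf\,\partial_x^2g_1\ne\partial_x^2f\,\partial_xg_1$.*

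**(c) Densities.** *If the local Hörmander condition holds at $\Phi^*$, there is an open ball $B$ around $\Phi^*$ such that, for every $t>0$, the measures $P_{0,t}(\xi,\cdot)$ have densities $p_t(\xi,\cdot)$ on $B$, with $p_t$ continuous on $E\times B$.*

**(d) Recurrence.** *Let $\Phi^*$ be attainable. Suppose that on some open ball $B$ around $\Phi^*$ every $P^n$, $n\ge1$, has a density that is lower semicontinuous on $E\times B$. Suppose also that there are a measurable $V:E\to[1,\infty)$, a compact $K\subset E$ and $\varepsilon>0$ with*
$$
\sup_KPV<\infty,\qquad PV\le V-\varepsilon\ \text{ on }E\setminus K.\tag{2}
$$
*Then $(\Phi_{nT})_{n\ge0}$ is positive Harris recurrent.*

*In particular, positive Harris recurrence follows from (2), the hypotheses of (a), and (Star) or (Cascade) at one point of $O$.*

## 2. Previous results and what is new

Höpfner, Löcherbach and Thieullen proved local density theorems and a star criterion for $N=M=1$ in [HLT1]. In [HLT2] they proved a localized support theorem and a recurrence criterion, a time-periodic counterpart of [MSH], and applied these to the stochastic Hodgkin–Huxley model. Holbach [H] established the general result for the present class of systems. His proof is the simplest earlier one that I know.

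His statements correspond to ours as follows.

* The three theorems in [H, §§3.1–3.3] are the cases (G), (L) and (P) of (a). In (P) we have replaced his two commensurable periods by a common multiple. He additionally assumes (C4), (C4′) and (C4\*) in the respective cases, which concern existence or stability under small changes of input. In case (L) he also assumes the relocation condition (C6). **We need none of these four hypotheses.**
* Each criterion in [H, §4.1] asks that $N+L$ specified linear combinations of the vectors $\partial_x^\alpha F(\varphi^*)$, $|\alpha|\ge1$, be independent. Each therefore implies (Star).
* Conditions (H1) and (H2) of [H, §4.2] give (Cascade). See the remark in Section 4 on the wording of (H1).
* Part (c) strengthens the density lemma of [H, §4] from lower semicontinuity to continuity. Part (d) is the theorem of [H, §2].

The proofs compare as follows.

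| Part | Proof in [H] | Proof here |
|---|---|---|
| (a) | Localized support theorem, three control constructions, return times to a Poincaré section, a perturbed Kronecker theorem | One use of Itô's formula, one construction, density of an irrational rotation |
| (b) | Explicit inductive formulas for two families of iterated brackets involving $b,\sigma,S_0$ | The Leibniz rule removes $b,\sigma,S_0$ before any iteration |
| (c) | Quoted from [HLT1], which uses localized Malliavin calculus | Derived from classical hypoellipticity and the closed graph theorem |
| (d) | A minorization and several results of Nummelin | The same minorization and a direct calculation |

The main new contributions are the proofs of (a) and (b). They use only basic calculus, ODE theory and Itô's formula. Hörmander's theorem enters once, in (c).

The individual tools are classical. These include tube estimates for elliptic diffusions [Ba], fast inputs and changes of control fields [J], and the use of hypoellipticity for interior estimates and transition densities [Bo, IK]. The argument for (d) is standard Markov chain theory [N], and is included to make the proof complete.

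## 3. Attainability: proof of (a)

Call a continuous path $\Psi=(\psi,\rho):[s,t]\to D\times E_z$ **admissible** if
$$
\psi(r)=\psi(s)+\int_s^rF(\psi(u))\,du+\iota(\rho(r)-\rho(s)),\qquad s\le r\le t.\tag{3}
$$
Admissible paths can be shifted in time and concatenated. The sample paths of $\Phi$ are admissible. Fix the starting point $\Phi_0$, and write $\operatorname{supp}\Phi_t$ for the support in $E$ of the law of $\Phi_t$.

**Lemma.** *If $\Psi$ is admissible and $\Psi(s)\in\operatorname{supp}\Phi_s$, then $\Psi(t)\in\operatorname{supp}\Phi_t$.*

*Proof.* Let $\delta>0$ be small. The event $G=\{|\Phi_s-\Psi(s)|<\delta\}$ has positive probability. Choose a polygonal path $\tilde\rho$ uniformly within $\delta$ of $\rho$, with $\tilde\rho(s)=\rho(s)$. Put
$$
\Delta=Z-\tilde\rho,\qquad q=\delta^2-|\Delta|^2,\qquad\tau=\inf\{r\ge s:q_r\le0\}.
$$
On $G\cap\{\tau>t\}$ we have $|Z-\rho|\le2\delta$ on $[s,t]$. Since $F$ is Lipschitz near the compact set $\psi([s,t])$, equation (3) and Gronwall's inequality give $|\Phi_t-\Psi(t)|=O(\delta)$ on this event. It remains to show that the event has positive probability.

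Up to time $t\wedge\tau$, the drift $\beta$ of $\Delta$ and its covariance $a=\sigma\sigma^\top(Z)$ are bounded, and $a\ge\lambda I$ for some $\lambda>0$. By Itô's formula, the drift of $q^2$ is
$$
4\,\Delta\cdot a\Delta-2q\,(2\Delta\cdot\beta+\operatorname{tr}a)\ \ge\ 4\lambda\delta^2-Cq\ \ge\ -cq^2,
$$
for a constant $C$ and $c=C^2/(16\lambda\delta^2)$. Thus $1_Ge^{cr}q_r^2$, stopped at $\tau$, is a bounded submartingale on $[s,t]$. On $G$ we have $q_s>0$, and $q_\tau=0$ if $\tau\le t$. Hence
$$
0<e^{cs}\,\mathbb E[1_Gq_s^2]\le e^{ct}\delta^4\,\mathbb P(G\cap\{\tau>t\}).\qquad\square
$$

The process has continuous paths and visits $\operatorname{int}E$. So for some rational $s\ge0$, $\operatorname{supp}\Phi_s$ contains an interior point of $E$. By the lemma, it suffices to construct an admissible path $\Psi$ on $[s,\infty)$, starting at that point, such that the target $(\varphi^*,z^*)$ is a limit point of the sequence $\Psi(nT)$.

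Put $S_*=0$ in cases (G) and (L). We use two moves.

* **Wait.** Use the input $\dot\rho=S_*$, with its clock restarted at zero. In case (P), a finite wait lasts a whole number of periods. A finite wait therefore leaves $z$ unchanged.
* **Kick by $v$.** Suppose that the current point $(\varphi,z)$ and the point $(\varphi+\iota v,z+v)$ lie in $\operatorname{int}E$. Move $\rho$ linearly from $z$ to $z+v$ in a short time $h$. The segment between the two points lies in $\operatorname{int}E$, and $F$ is bounded near it. Thus (3) has a solution, ending at $(\varphi+\iota v+O(h),\,z+v)$.

Choose $\eta>0$ so that the $3\eta$-neighbourhood of $O$ lies in $\operatorname{int}D$, and so that waiting brings each of its points arbitrarily close to $O$.

**Step 1: bring $\varphi$ within $\eta$ of $O$.** In cases (G) and (P), wait. In case (L), we may prescribe $x$, solve $\dot y=g(x,y)$, and define $\rho$ by the first $N$ rows of (3), because $E_z=\mathbb R^N$. Move $x$ linearly to $x^*(0)$, so quickly that $y$ stays in $\operatorname{int}E_y$. Then let $x$ follow the curve $x^*$ for long enough.

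**Step 2: move $z$ to any prescribed $z'\in\operatorname{int}E_z$.** A fast kick by $v$ with $|v|\le\eta$ leaves $\varphi$ within $3\eta$ of $O$. A wait then returns it to within $\eta$, and the net change in $z$ is exactly $v$. Finitely many repetitions move $z$ along a segment to $z'$.

**Step 3: wait forever,** starting at the time $t_0$ when Step 2 ends.

In cases (G) and (L), take $z'=z^*$. The sequence $\psi(nT)$ approaches the compact set $O$, so it has a limit point $\varphi'\in O$. By continuity of the flow $\theta$ of $F$, every $\theta_{kT}(\varphi')$, $k\in\mathbb N$, is also a limit point. These points are dense in $O$, because either $T/T^*$ is irrational or $O$ is a single point. The set of limit points is closed, so it contains $\varphi^*$.

In case (P), write $\varphi^*=\bar\varphi(t^*)$ and take $z'=z^*-\int_0^{t^*}S_*$. Then $\Psi(t_0+t)-\Gamma(t)\to0$, where
$$
\Gamma(t)=\Big(\bar\varphi(t),\ z'+\int_0^tS_*\Big).
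$$
This curve is continuous and $T^*$-periodic, and $\Gamma(t^*)=(\varphi^*,z^*)$. Since $T/T^*$ is irrational, there are $n_j\to\infty$ with $n_jT-t_0\to t^*$ modulo $T^*$. Then $\Psi(n_jT)\to(\varphi^*,z^*)$. ∎

## 4. Brackets: proof of (b)

Take a small ball $B$ around $\Phi^*$. Let $\mathcal M$ consist of the finite linear combinations of elements of $\mathcal L^*$ whose coefficients are *smooth functions* on $[0,\infty)\times B$. At each point, $\mathcal M$ and $\mathcal L^*$ have the same span. The Leibniz rule
$$
[aG,a'G']=aa'[G,G']+a(Ga')G'-a'(G'a)G\tag{4}
$$
shows that $[\mathcal M,\mathcal M]\subset\mathcal M$ and $[A_0,\mathcal M]\subset\mathcal M$.

The $H_i$ commute and act on functions of $z$ as $\partial_{z_i}$. So the map $\sum_iw_i(z)\partial_{z_i}\mapsto\sum_iw_i(z)H_i$ preserves brackets. By the assumption on $\sigma$, $\mathcal L^*$ therefore contains $N$ fields $\sum_iw_{ij}(z)H_i$, $1\le j\le N$, whose coefficient matrix is invertible near $z^*$. Inverting this matrix gives
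$$
H_1,\dots,H_N\in\mathcal M.
$$
By (1), $A_0$ then differs from $\partial_t+F$ by an element of $\mathcal M$, so $[\mathcal M,\partial_t+F]\subset\mathcal M$. In particular, $\partial_{x_i}F=[H_i,\partial_t+F]\in\mathcal M$. Moreover, if $G\in\mathcal M$ depends only on $\varphi$ and points in the $\varphi$-directions, then
$$
\partial_{x_i}G=[H_i,G]\in\mathcal M,\qquad[G,F]=[G,\partial_t+F]\in\mathcal M.\tag{5}
$$
The $H_i$ span a complement of the $\varphi$-directions in space. It thus suffices to span $\mathbb R^{N+L}$ at $\varphi^*$ using the fields $\partial_{x_i}F$ and the operations (5).

**(Star).** The first operation gives every $\partial_x^\alpha F$ with $|\alpha|\ge1$, and these span by assumption.

**(Cascade).** Let $e_0,\dots,e_L$ be the standard basis. At $\varphi^*$, the vectors $\partial_xF$ and $\partial_x^2F$ lie in $\operatorname{span}(e_0,e_1)$, and they span it by the last hypothesis. Put $G_1=\partial_xF$ and $G_{n+1}=[G_n,F]$. We claim that near $\varphi^*$, for $1\le n\le L$,
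$$
(G_n)_j=0\ \text{ for }j>n,\qquad(G_n)_n\ne0.
$$
This holds for $n=1$. If it holds for some $n<L$, then for $j>n$,
$$
(G_{n+1})_j=\sum_{i\le n}(G_n)_i\,\partial_iF_j .
$$
The sum vanishes for $j>n+1$, and equals $(G_n)_n\,\partial_nF_{n+1}\ne0$ for $j=n+1$. This proves the claim. Hence $G_2,\dots,G_L$ supply the remaining directions $e_2,\dots,e_L$. ∎

**Remark.** The case $i=0$ of (Cascade) includes $\partial_xg_j=0$ for $j\ge2$. This is part of (H1) as formulated in the remark following the cascade theorem in [H], and the proof there uses it. It is omitted from the displayed statement of that theorem, but it cannot be dropped. Take $f=\cos x$ and $g=(x,\ x+y_1-y_2)$. All the other conditions of (Cascade) hold near $x=0$. Yet $A_0(y_1-y_2)=-(y_1-y_2)$, so every field in $\mathcal L^*$ annihilates $y_1-y_2$.

## 5. Densities: proof of (c)

We use the following classical result.

**Hörmander's theorem** [Hö, Theorem 1.1]. *Let $U_0,\dots,U_m$ be smooth real vector fields on an open set $Q\subset\mathbb R^n$, whose Lie algebra spans $\mathbb R^n$ at every point, and let $c$ be smooth. Then every distribution $u$ on $Q$ with $(\sum_{k\ge1}U_k^2+U_0+c)u=0$ is smooth.*

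We also use the standard fact that $\xi\mapsto P_{0,t}(\xi,\cdot)$ is weakly continuous. To see this, drive solutions $\Phi,\Phi'$ from $\xi,\xi'$ by the same Brownian motion. Stop them when $\Phi$ leaves a given compact set $K'\subset E$, or when $|\Phi-\Phi'|$ reaches a small $\delta$. The coefficients are Lipschitz near $K'$, so Itô's formula and Gronwall's inequality give
$$
\mathbb P(|\Phi_t-\Phi_t'|\ge\delta)\le\mathbb P(\Phi\text{ leaves }K'\text{ by time }t)+C_{K',t}\,\delta^{-2}|\xi-\xi'|^2 .
$$
The first term can be made arbitrarily small by the choice of $K'$.

By periodicity and compactness of $[0,T]$, there is an open ball $B'\subset\operatorname{int}E$ around $\Phi^*$ on which $\mathcal L^*$ spans the space directions at all times. Let $B$ be the concentric ball of half the radius. Fix $t>0$ and put $Q=(0,2t)\times B'$.

The generator of $(s,\Phi_s)$ is $\mathcal A=A_0+\frac12\sum_{k\ge1}A_k^2$. Its formal adjoint is
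$$
\mathcal A^*=\tfrac12\sum_{k\ge1}A_k^2+U_0+c,\qquad U_0=-A_0+\sum_{k\ge1}(\operatorname{div}A_k)A_k,
$$
with $c$ smooth. By (4), replacing $A_0$ by $U_0$ does not change the pointwise span of the generated Lie algebra. That span is full on $Q$, since $A_0$ supplies the time direction. So Hörmander's theorem applies to $\mathcal A^*$.

The space $\mathcal N=\{u\in L^1(Q):\mathcal A^*u=0\}$ is closed in $L^1(Q)$ and consists of smooth functions. The restriction map $\mathcal N\to C^1([t/2,3t/2]\times\bar B)$ has a closed graph. It is therefore bounded.

Itô's formula for test functions in $C_c^\infty(Q)$ shows that $\mathcal A^*$ annihilates the measure $ds\,P_{0,s}(\xi,\cdot)$ on $Q$. This measure thus has a smooth density $u_\xi\in\mathcal N$, with $\|u_\xi\|_1\le2t$. Since $s\mapsto P_{0,s}(\xi,\cdot)$ is weakly continuous, $p_t(\xi,\cdot):=u_\xi(t,\cdot)$ is a density of $P_{0,t}(\xi,\cdot)$ on $B$.

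These densities are bounded in $C^1(\bar B)$, uniformly in $\xi$. If $\xi_j\to\xi$, weak continuity and the Arzelà–Ascoli theorem give $p_t(\xi_j,\cdot)\to p_t(\xi,\cdot)$ uniformly on $\bar B$. Hence $p_t$ is jointly continuous. ∎

## 6. Recurrence: proof of (d)

We must find a nonzero measure $\nu$ such that, from every starting point, each set of positive $\nu$-measure is almost surely visited infinitely often. We must also find a finite nonzero invariant measure.

By attainability, for some $m$ the density of $P^m(\Phi^*,\cdot)$ is positive at some point of $B$. Lower semicontinuity gives an open ball $C\subset B$ around $\Phi^*$ and a nonzero measure $\nu_0$ with $P^m(\xi,\cdot)\ge\nu_0$ for all $\xi\in C$.

Let $R=\sum_{n\ge1}2^{-n}P^n$. The function $R(\cdot,C)$ is positive by attainability and lower semicontinuous by Fatou's lemma. So it is bounded away from zero on $K$. Since $R\ge2^{-m}RP^m$, some positive multiple $\nu$ of $\nu_0$ satisfies
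$$
R(\xi,\cdot)\ge\nu\qquad(\xi\in K).\tag{6}
$$
Put $w=\varepsilon^{-1}V1_{E\setminus K}$. By (2), there is a constant $c\ge1$ with
$$
Pw\le w-1+c1_K.\tag{7}
$$

**Harris recurrence.** By (7) and optional stopping, the chain hits $K$ almost surely from every state, and hence infinitely often. If $\nu(A)>0$, then by (6) each visit to $K$ is followed by a later visit to $A$ with conditional probability at least $\nu(A)$. Lévy's zero–one law shows that $A$ is almost surely visited infinitely often.

**A finite invariant measure.** Put $a=c+2c/\nu(E)$ and $u=2w-Pw+a$. By (7), $u\ge2c/\nu(E)$, so $\nu(u)\ge2c$. Also $P^nw\le w+nc$, so we may apply the identity $R(2I-P)=P$ to $w$. This gives
$$
Ru=Pw+a\le u-2+2c1_K.
$$
In particular $\nu(u)<\infty$, by (6). The nonnegative kernel $\tilde R=R-1_K\otimes\nu$ satisfies $\tilde Ru\le u-2$, so $\sum_{n\ge0}\tilde R^n1\le u/2$. Therefore
$$
\mu=\sum_{n\ge0}\nu\tilde R^n
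$$
is a finite nonzero measure. It satisfies $\mu=\nu+\mu\tilde R=\mu R+(1-\mu(K))\nu$. Comparing total masses gives $\mu(K)=1$, so $\mu R=\mu$. Finally, $\mu P=\mu R(2I-P)=2\mu-\mu P$, and so $\mu P=\mu$. ∎
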